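# A quantitative Ramachandran–Wolfson theorem, and the failure of 1-width to descend from the universal cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramachandran and Wolfson proved that a closed Riemannian manifold $M$ has virtually free fundamental group if its universal cover has fill radius at most $\rho<\infty$. We show that a splitting of $\pi_1M$ as a graph of finite groups is realized by a map from $M$ to a graph whose fibres have diameter at most $C\rho\log^2(b_1(M)+2)$, where $C$ is absolute. We also show that a factor of order $\log\log b_1(M)$ is necessary in every dimension $n\ge3$. These results answer a question of Alpert, Balitskiy and Guth and three questions of Alpert, Banerjee and Papasoglu.

## 1. Introduction

For a complete simply connected Riemannian manifold $Y$, let $\operatorname{fillrad}(Y)$ be the infimum of all $r$ such that every smooth simple closed curve is null-homotopic in its $r$-neighbourhood. The Urysohn width $\operatorname{UW}_1(Y)$ of a metric space is the infimum of all $r$ such that $Y$ has a continuous map to a graph with fibres of diameter at most $r$. Covering spaces carry the lifted length metric, and $\widetilde X$ denotes the universal cover of $X$.

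### Previous results

Ramachandran and Wolfson [RW] proved that $\pi_1M$ is virtually free if $M$ is closed and $\operatorname{fillrad}(\widetilde M)<\infty$. The same conclusion is known when $\operatorname{UW}_1(\widetilde M)<\infty$ (see [CLL], [I]). There is also a version for open manifolds whose fill radius grows slowly [BGS].

On the quantitative side, an argument of Gromov and Lawson [GL] gives $\operatorname{UW}_1(\widetilde M)\le 6\operatorname{fillrad}(\widetilde M)$. Their map is not equivariant, so it gives no bound for $M$ itself. Alpert, Balitskiy and Guth [ABG, Question 10] asked whether a closed 3-manifold can have $\operatorname{UW}_1(\widetilde M)$ bounded and $\operatorname{UW}_1(M)$ arbitrarily large.

The best results I know on this problem are due to Alpert, Banerjee and Papasoglu [ABP], extending work of Katz [K]. For a compact Riemannian polyhedron $X$ they prove:

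- $\operatorname{UW}_1(X)\le 6\operatorname{UW}_1(\widetilde X)$ if $\pi_1X$ is virtually cyclic;
- $\operatorname{UW}_1(X)\le \operatorname{UW}_1(\widetilde X)$ if $X$ is a surface.

They ask whether the ratio $\operatorname{UW}_1(X)/\operatorname{UW}_1(\widetilde X)$ is bounded in general (Question 1), is bounded by a function of $\dim H_1(X;\mathbb Q)$ (Question 2), or is at least bounded when $\pi_1X$ is free of rank two (Question 3). Width bounds linear in the first Betti number are known under other hypotheses, imposed on balls in the manifold itself [BB], [ABG], [I].

### New results

**Theorem A.** *There is an absolute constant $C$ with the following property. Let $X$ be a compact connected Riemannian polyhedron, let $b=\dim H_1(X;\mathbb Q)$, and let $w>0$. Assume that either*

1. *$\operatorname{UW}_1(\widetilde X)<w$, or*
2. *$X$ is a closed Riemannian manifold and $2\operatorname{fillrad}(\widetilde X)<w$.*

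*Then $\pi_1X$ acts without inversions on a tree $T$, with finite stabilizers and finite quotient $\Gamma$. Moreover, there is a continuous equivariant map $\widetilde X\to T$ such that every fibre of the induced map $X\to\Gamma$ has diameter at most $Cw\log^2(b+2)$.*

A group with such an action is virtually free [Se, II.2.6], so Theorem A contains the theorem of [RW]. It also gives, with no restriction on the group or the dimension,
$$\operatorname{UW}_1(X)\le C\log^2(b+2)\operatorname{UW}_1(\widetilde X),\qquad \operatorname{UW}_1(M)\le 2C\log^2(b+2)\operatorname{fillrad}(\widetilde M).$$
This answers Questions 2 and 3 of [ABP] affirmatively.

The dependence on $b$ cannot be removed.

**Theorem B.** *There is an absolute constant $c>0$ with the following property. For every $n\ge3$ there are Riemannian metrics on manifolds $M_k=\#_{b_k}(S^1\times S^{n-1})$, with $b_k\to\infty$, such that*
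$$\operatorname{fillrad}(\widetilde M_k)\le1,\qquad \operatorname{UW}_1(\widetilde M_k)\le 1,\qquad \operatorname{UW}_1(M')\ge c\log\log b_k$$
*for every finite cover $M'$ of $M_k$, including $M_k$ itself.*

Thus the 3-manifolds sought in [ABG] exist, and Question 1 of [ABP] has a negative answer. The surface theorem of [ABP] shows that the range $n\geq 3$ is optimal. It also follows that the descent statement [Ma, Lemma 3.3] cannot hold with a constant depending only on the bound in the cover. I do not determine the exact order of growth between $\log\log b$ and $\log^2b$.

### Sources of the methods

Section 2 is the Gromov–Lawson argument, in a form close to that of [ABP]. Theorem A uses the structure trees of Dicks and Dunwoody [DD], the standard blow-up of a tree action, and the ball-growing method for graph decompositions (see [LS]). Its main point is that many tree actions can be combined with only an additive loss in diameter.

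Bounds of orders $\log^2$ and $\log\log$ also occur in a problem on connected clustering [DEL+], and that analogy suggested both theorems. Theorem B uses the fact that intersection graphs of subtrees have no induced 4-cycle [Ga]. It also shrinks a metric along curves, in the spirit of [FO].

## 2. Thin triangles

Call a geodesic space *$w$-thin* if, whenever a loop is divided into three consecutive paths, there are three points, one on each path, at mutual distances at most $w$. The paths need not be geodesics. A tree is $0$-thin, because each of the three paths contains the median of the corners.

**Lemma 1.**

(a) *Under either hypothesis of Theorem A, $\widetilde X$ is $w$-thin.*

(b) *In a $w$-thin space, suppose $p$ and $q$ are joined by a path on which $d(o,\cdot)\ge a$, and that $d(o,p),d(o,q)\le a+\ell$. Then $d(p,q)\le 2\ell+3w$.*

(c) *If $\widetilde X$ is $w$-thin, then $\operatorname{UW}_1(\widetilde X)\le3w$.*

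*Proof.* (a) Under hypothesis 1, lift a map with fibres of diameter less than $w$ to the universal covering tree of its target. Some fibre then meets all three paths.

Under hypothesis 2, every loop is null-homotopic in its $w/2$-neighbourhood. This is trivial in dimension one. In higher dimensions, approximate the loop by a generic immersed loop, write that loop as a product of conjugates of simple subloops, and round their corners.

View the null-homotopy as a map of a triangle. The preimages of the closed $w/2$-neighbourhoods of the three paths cover the triangle, and each contains the corresponding side. By Sperner's lemma they have a common point.

(b) Apply thinness to geodesics $[o,p]$, $[o,q]$ and the given path. We obtain $p'\in[o,p]$ and $q'\in[o,q]$ with $d(p',q')\le w$ and $d(o,p'),d(o,q')\ge a-w$. Hence $d(p,p'),d(q,q')\le \ell+w$.

(c) The components of the sets $\{|d(o,\cdot)-i\varepsilon|<\varepsilon\}$, $i\in\mathbb Z$, form an open cover of multiplicity at most two. By (b), they have diameter at most $4\varepsilon+3w$. Map to the nerve by a partition of unity and let $\varepsilon\to0$. ∎

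## 3. Tree actions with controlled fibres

In Sections 3 and 4 we rescale so that $w=1$. Put $G=\pi_1X$. Triangulate $X$ so finely that the lifted simplices in $\widetilde X$ have diameter at most $1$. Let $V$ be the vertex set of $\widetilde X$.

### Cuts

For $A\subset V$, let $\delta A$ be the set of edges with exactly one end in $A$. Call $A$ a *cut* if $\delta A$ is finite. Its *support* $\operatorname{supp}A$ is the union of the closed simplices containing an edge of $\delta A$. A cut is *small* if its support has diameter at most $9$. Singletons are small cuts, and there are finitely many $G$-orbits of small cuts.

**Lemma 2.**

(a) *Every cut is a finite disjoint union of small cuts.*

(b) *Let $x,y\in V$, and let $z\ne y$ lie on a geodesic from $x$ to $y$. Then some small cut separates $x$ from $y$ and has support within distance $8$ of $z$.*

*Proof.* Fix $o\in V$ and $r\geq0$. The subgraph spanned by $\{v:d(o,v)>r\}$ has finitely many components. Let $A$ be the vertex set of one of them.

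Every simplex containing an edge of $\delta A$ has a vertex $p\in A$ with $d(o,p)\le r+1$. Two such vertices are joined by a path on which $d(o,\cdot)\ge r-1$. By Lemma 1(b) they are at distance at most $7$. So $A$ is a small cut.

For (a), take $r$ so large that the closed $r$-ball contains the support of the given cut. That cut is then a union of such components and finitely many singletons.

For (b), take $o=x$ and $r=d(x,z)$, and let $A$ be the component containing $y$. Join $z$ to any vertex $p$ as above by following the geodesic to $y$ and continuing through $A$. Lemma 1(b) gives $d(z,p)\le7$. ∎

A cut is *tight* if it and its complement span nonempty connected subgraphs. Two cuts are *nested* if one side of the first is contained in one side of the second. We use the following result.

**Theorem (Dicks–Dunwoody [DD, Theorem II.2.20]).** *Let a group $H$ act on a connected graph, not necessarily locally finite, and let $s\geq 1$. There is an $H$-invariant nested family of tight cuts, each with $|\delta A|\le s$, which generates a Boolean algebra containing every cut with $|\delta A|\le s$.*

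If $\varphi$ maps $V$ to the vertices of a tree and $e$ is an edge of that tree, write $A_e$ for the preimage of one side of $e$. Put $\operatorname{supp}e=\operatorname{supp}A_e$.

**Lemma 3.** *Let $H\le G$, and let $F$ be an $H$-invariant set of edges of $\widetilde X$. There are an $H$-tree $T_F$, without inversions and with finite edge stabilizers, and an equivariant vertex map $\varphi:V\to T_F$ with the following properties.*

(a) *For each edge $e$ of $T_F$, we have $\delta A_e\subset F$, and $\operatorname{supp}e$ is a nonempty finite connected complex. Each simplex meets only finitely many of these supports. In particular, $\varphi$ agrees on the two ends of every edge outside $F$.*

(b) *If $A$ is a small cut with $\delta A\subset F$, then $1_A$ is an integer combination of the constant function $1$ and finitely many functions $1_{A_e}$.*

*Proof.* In the 1-skeleton of $\widetilde X$, contract all edges outside $F$. Cuts of the resulting graph correspond to cuts with $\delta A\subset F$, and tight cuts pull back to tight cuts. Apply the quoted theorem with $s$ equal to the largest value of $|\delta A|$ for a small cut.

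A tight cut $A$ has connected support. To see this, restrict the mod 2 cocycle $\delta1_A$ to one component of the support. The restriction is a nonzero cocycle, so it equals $\delta 1_B$ for some $B$, since $\widetilde X$ is simply connected. By tightness, $1_B$ is constant on $A$ and on its complement. Hence $\delta B=\delta A$.

The supports in our family therefore have uniformly bounded diameter. So only finitely many of them meet a given simplex, and any two vertices are separated by finitely many members of the family.

Take the usual tree dual to this nested family. Its edges correspond to the partitions $\{A,V\setminus A\}$, and it comes with an equivariant vertex map inducing those partitions. Subdivide it to remove inversions. An edge stabilizer preserves a finite nonempty complex, so it is finite. This proves (a).

A Boolean combination of finitely many half-trees is a union of components of the tree with finitely many edges deleted. The indicator of each such component is $1$ minus a sum of indicators of half-trees. This proves (b). ∎

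### Combining the trees

Let $Q_1,\dots,Q_\nu$ be an ordered list of nonempty sets. A *chain* is a sequence $Q_{i_1},\dots,Q_{i_l}$, with $l\ge1$ and $i_1<\dots<i_l$, whose consecutive terms are at distance at most $20$.

**Proposition 4.** *Let $H\le G$, and let $Q_1,\dots,Q_\nu$ be $H$-invariant sets covering $\widetilde X$. Let $\varrho\le d$ be a pseudometric on $\widetilde X$ in which the union of every chain has diameter at most $D$.*

*Then there are an $H$-tree $T$ without inversions and a continuous equivariant map $f:\widetilde X\to T$, taking vertices to vertices, whose fibres have $\varrho$-diameter at most $4D+62$. If $H=G$, the stabilizers are finite and $T/G$ is finite.*

*Proof.* Let $F_i$ be the set of edges contained in $\{d(\cdot,Q_i)\le9\}$. Every small cut has its coboundary in some $F_i$. Let $(T_i,\varphi_i)$ be given by Lemma 3 for $F_i$. Supports of edges of $T_i$ lie within distance $10$ of $Q_i$.

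For a vertex map $\varphi$ to a tree and a finite subcomplex $Y$, write $\langle\varphi Y\rangle$ for the convex hull of the images of the vertices of $Y$.

*Step 1: enlarging simplices.* For a simplex $\sigma$, put $C_0(\sigma)=\sigma$. Obtain $C_i(\sigma)$ from $C_{i-1}(\sigma)$ by adding all supports of edges of $T_i$ that meet $C_{i-1}(\sigma)$. These complexes are finite and connected.

Every point of $C_\nu(\sigma)\setminus\sigma$ is reached from $\sigma$ through successively intersecting supports with increasing indices. The corresponding sets $Q_i$ form a chain. Hence
$$\varrho(x,y)\le D+21\qquad(x\in\sigma,\ y\in C_\nu(\sigma)).\tag{1}$$

*Step 2: blowing up.* We construct $H$-trees $S_i$ without inversions, with vertex sets $V(T_1)\times\dots\times V(T_i)$. Put $f_i=(\varphi_1,\dots,\varphi_i):V\to S_i$. To each edge $\epsilon$ of $S_i$ we assign, equivariantly, a finite nonempty subcomplex $a(\epsilon)\subset\widetilde X$. Start with a point $S_0$.

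Suppose $S_{i-1}$ has been constructed. The stabilizer of an edge $\epsilon$ preserves the finite tree $\langle\varphi_i a(\epsilon)\rangle$, so it fixes a vertex $p(\epsilon)$ of that tree. Choose these vertices equivariantly.

To form $S_i$, replace each vertex $s$ of $S_{i-1}$ by the tree $\{s\}\times T_i$. Reattach each old edge $\epsilon=ss'$ at $(s,p(\epsilon))$ and $(s',p(\epsilon))$. The result is an $H$-tree without inversions. Old edges keep their assigned complexes, and we set $a(\{s\}\times e)=\operatorname{supp}e$.

We claim that for every simplex $\sigma$:

- every edge $\epsilon$ of $\langle f_i\sigma\rangle$ satisfies $a(\epsilon)\subset C_i(\sigma)$;
- every vertex $(t_1,\dots,t_i)$ of $\langle f_i\sigma\rangle$ satisfies $t_j\in\langle\varphi_jC_{j-1}(\sigma)\rangle$ for all $j\le i$.

Assume this for $i-1$. Put $R=\langle f_{i-1}\sigma\rangle$ and $R'=\langle\varphi_iC_{i-1}(\sigma)\rangle$. Then $p(\epsilon)\in R'$ for every edge $\epsilon$ of $R$. So $V(R)\times V(R')$ spans a subtree of $S_i$, and this subtree contains $\langle f_i\sigma\rangle$. This proves the second assertion.

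The edges of that subtree are the old edges of $R$ and edges $\{s\}\times e$ with $e\subset R'$. In the latter case, $A_e$ separates two vertices of the connected complex $C_{i-1}(\sigma)$. So $\operatorname{supp}e$ meets that complex and lies in $C_i(\sigma)$. This proves the first assertion.

The group $H$ acts freely on simplices, and convex hulls are contractible. Thus $f_\nu$ extends, skeleton by skeleton, to a continuous equivariant map $f$ with $f(\sigma)\subset\langle f_\nu\sigma\rangle$. Let $T$ be the union of these hulls. If $H=G$, then $T/G$ is finite.

*Step 3: fibres.* Suppose that $f(\sigma)$ meets $f(\tau)$. By the claim,
$$\langle\varphi_iC_\nu(\sigma)\rangle\cap\langle\varphi_iC_\nu(\tau)\rangle\neq\varnothing\quad\text{for every }i.\tag{2}$$
Let $x\in\sigma$ and $y\in\tau$ be vertices, and suppose $\varrho(x,y)>4D+60$. On a geodesic from $x$ to $y$ choose $z$ with $\varrho(x,z)=\varrho(x,y)/2$. Then both $\varrho(x,z)$ and $\varrho(y,z)$ exceed $2D+30$. Choose $i$ with $z\in Q_i$.

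Every edge of $F_i$ lies within $\varrho$-distance $D+9$ of $z$. By (1), neither $C_\nu(\sigma)$ nor $C_\nu(\tau)$ contains such an edge. So $\varphi_i$ is constant on the vertices of each of them, and (2) gives $\varphi_i(x)=\varphi_i(y)$.

On the other hand, Lemma 2(b) gives a small cut separating $x$ from $y$ with coboundary in $F_i$. This contradicts Lemma 3(b). Hence $\varrho(x,y)\le4D+60$, and the fibre bound follows.

*Step 4: stabilizers.* Let $H=G$. Choose representatives of the finitely many orbits of small cuts, and express each as in Lemma 3(b) using a suitable $T_i$.

If a translate $gA$ of a representative separates $x$ from $y$, then one of the corresponding finitely many edges $ge$ separates $\varphi_i(x)$ from $\varphi_i(y)$. Edge stabilizers are finite. So the number of small cuts separating $x$ from $y$ is at most a fixed multiple of $\sum_i d_{T_i}(\varphi_ix,\varphi_iy)$. By Lemma 2(b), this number tends to infinity with $d(x,y)$.

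A vertex stabilizer of $T$ fixes a vertex of every $T_i$, so it has bounded orbits in every $T_i$. It therefore has bounded orbits in $\widetilde X$, and is finite. ∎

## 4. Proof of Theorem A

We use two standard facts about an action of a group $H$ on a tree $T$ without inversions [Se, Chapter I]. Every finite subgroup fixes a vertex. The quotient of $H$ by the subgroup generated by the vertex stabilizers is naturally $\pi_1(T/H)$.

Let $N\trianglelefteq G$ be generated by the elements of finite order, and put $\widehat X=\widetilde X/N$. Proposition 4, with $\nu=1$ and $\varrho=0$, gives a $G$-tree $T^0$ with finite stabilizers and finite quotient. Hence $G/N\cong\pi_1(T^0/G)$ is free. Its rank is $\dim\operatorname{Hom}(G,\mathbb Q)=b$.

**Lemma 5.** *The space $\widehat X$ is $1300$-thin.*

*Proof.* Let $\alpha,\beta,\gamma$ be three paths forming a loop in $\widehat X$. Define
$$\pi(x)=\big(\min\{d(x,\beta),1000\},\ \min\{d(x,\gamma),1000\}\big)\in\mathbb R^2.$$
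Pull $\pi$ back to $\widetilde X$ and put $\varrho(x,y)=\|\pi(x)-\pi(y)\|_\infty\le d(x,y)$.

Tile the plane by a grid of half-open squares of side $21$. Colour the squares with four colours according to the parities of their coordinates. List their finitely many nonempty preimages in order of colour. Distinct sets of the same colour are at distance at least $21$. So a chain has at most four terms, and its union has $\varrho$-diameter at most $4\cdot21+3\cdot20=144$.

Proposition 4 with $H=N$ gives a map $\widehat X\to T/N$ whose fibres have $\varrho$-diameter at most $638$. Since $N$ is generated by elements of finite order, $T/N$ is a tree. Some fibre therefore meets $\alpha$, $\beta$ and $\gamma$. A point of that fibre on $\alpha$ is within $638$ of both $\beta$ and $\gamma$. ∎

**Lemma 6.** *There is a set $Z\subset X$ of at most $b$ points such that $\widehat X\to X$ has a continuous section over $\Omega=\{d(\cdot,Z)>11\}$.*

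*Proof.* If $b=0$, then $\widehat X=X$ and we take $Z=\varnothing$. In general, fix $x\in V$. For a cut $A$ define
$$\chi_A(g)=\sum_{h\in G}\big(1_A(hgx)-1_A(hx)\big).$$
The sum is finite, since only finitely many translates of an edge path from $x$ to $gx$ cross $\delta A$. Reindexing shows that $\chi_A:G\to\mathbb Z$ is a homomorphism. It depends linearly on $1_A$, and constants contribute zero.

Suppose $V$ maps equivariantly to the vertices of a $G$-tree $T$ with finite edge stabilizers, finite quotient and no inversions. Then each $A_e$ is a cut. The number $\chi_{A_e}(g)$ is $|G_e|$ times the signed number of passages through the image of $e$ by the loop in $T/G$ associated with $g$. So the $\chi_{A_e}$ span exactly those homomorphisms $G\to\mathbb Q$ that factor through $\pi_1(T/G)$.

Apply this to $T^0$ and use Lemma 2(a). We obtain small cuts $A_1,\dots,A_b$ such that the $\chi_{A_i}$ form a basis of $\operatorname{Hom}(G,\mathbb Q)$. Let $Z$ consist of one point from the image of each support. Put $F=\bigcup_iG\cdot\delta A_i$.

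By Lemma 3(b), every $\chi_{A_i}$ factors through the free group $\pi_1(T_F/G)$, which therefore has rank at least $b$. Since finitely generated free groups are Hopfian, the surjection $G/N\to\pi_1(T_F/G)$ is an isomorphism. In particular, every vertex stabilizer of $T_F$ lies in $N$.

A loop in $\Omega$ is freely homotopic to an edge loop within distance $1$ of it. This edge loop avoids the image of $F$. By Lemma 3(a), its class fixes a vertex of $T_F$, so it lies in $N$. The covering is therefore trivial over every component of $\Omega$. ∎

*Proof of Theorem A.* We cover $X$ by finitely many sets of diameter $O(\log(b+2))$, using $O(\log(b+2))$ colours, so that distinct sets of the same colour are at distance at least $21$. All implied constants are absolute.

**Far from $Z$.** Let $Y=\{d(\cdot,Z)>40\}$, with $Y=X$ if $Z$ is empty. Let $s$ be the section from Lemma 6. Fix $o\in\widehat X$ and put $u(x)=d(o,s(x))$.

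A geodesic of length at most $21$ between points of $Y$ stays in $\Omega$. Hence $|u(x)-u(y)|\le d(x,y)$ whenever $x,y\in Y$ and $d(x,y)\le21$.

Divide each layer $Y_a=\{x\in Y:22a\le u(x)<22a+22\}$ into classes. Two points belong to the same class if they are joined by a finite sequence in $Y_a$ with steps of length at most $21$.

The corresponding broken geodesic lifts under $s$ to a path on which $d(o,\cdot)\ge22a-21$. By Lemmas 1(b) and 5, each class has diameter at most $2\cdot43+3900<4000$.

Colour the classes by the parity of $a$. Distinct classes of the same colour are at distance at least $21$. By compactness of $X$, there are finitely many classes.

**Near $Z$.** Assume $b\ge1$. We colour $Z$ in rounds, with a new colour for each round. At the start of a round, all uncoloured points are *available*.

Choose an available point $z$. Let $B_a$ be the set of available points within distance $101a$ of $z$. Take the least integer $a\ge0$ with $|B_{a+1}|\le2|B_a|$; it satisfies $a\le\log_2b$. Make $B_a$ a cluster of the current colour, and make all of $B_{a+1}$ unavailable. Repeat until no point is available.

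Each round colours at least half of the remaining points, so there are at most $1+\log_2b$ rounds. Distinct clusters of the same colour are more than $101$ apart. Their closed $40$-neighbourhoods are thus more than $21$ apart. These neighbourhoods have diameter at most $202\log_2b+80$, and together they cover $X\setminus Y$.

**Conclusion.** List the preimages in $\widetilde X$ of all these sets in order of colour. Let $\varrho$ be the pullback of the metric of $X$. A chain has at most one term of each colour, so its union has $\varrho$-diameter $O(\log^2(b+2))$. Apply Proposition 4 with $H=G$. The fibres of $X\to T/G$ are images of fibres of $f$, and the theorem follows. ∎

## 5. Proof of Theorem B

Fix $n\ge3$ and an integer $k\ge1500$. Put $m=8^{2^k}$. We construct a manifold $M$ such that
$$\operatorname{fillrad}(\widetilde M)\le60,\qquad \operatorname{UW}_1(M')\ge k/10,\qquad \log\log b_1(M)=O(k)\tag{3}$$
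for every finite cover $M'$.

The manifold is assembled from blocks modelled on complete graphs, whose edges have levels $1,\dots,k$. In $\widetilde M$, the ends of an edge of level $1$ will be close, while those of an edge of level $k$ will be far apart. A counting argument in $M'$ will show that an equivariant map to a tree must nevertheless bring together the ends of some edge of level $k$.

### 5.1 Blocks

A *capsule of level $j$* is the ball $D^{n-1}\times[\frac12,2j+\frac12]$, with its corners rounded convexly and symmetrically outside $D^{n-1}\times[1,2j]$.

When a capsule is assigned to an edge $e=uv$, we label its ends $u$ and $v$, and denote its boundary by $\Sigma_e$. Write $t_{e,u}$ for the last coordinate, equal to $\frac12$ at the end $u$. Thus $t_{e,u}+t_{e,v}=2j+1$. The *latitudes*
$$L(e,u,i)=\{x\in\Sigma_e:t_{e,u}(x)=i\},\qquad i=1,\dots,2j,$$
are $(n-2)$-spheres. They divide $\Sigma_e$ into closed *bands*, among which we count the two polar caps.

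For $2\le j\le k$, take a complete graph on $2m$ vertices with a chosen perfect matching. Call the $m$ matching edges *diagonals* and give them level $j$. Call the other $2m(m-1)$ edges *sides* and give them level $j-1$.

In $S^n$ choose disjoint closed round balls $D_u$, one for each vertex. Give $D_u$ a radial coordinate $r_u\in[0,j-1]$. For each edge $e=uv$ choose an arc that starts at $r_u=\frac12$, leaves $D_u$ radially, runs outside all the balls, and enters $D_v$ radially up to $r_v=\frac12$. Since $n\ge3$, these arcs can be chosen embedded and disjoint.

Thicken the arcs to thin disjoint capsules of the appropriate levels. Arrange that the capsule of $e$ meets $D_u$ only if $u\in e$. In that case the intersection is to be the radial tube $\{t_{e,u}\le j-1\}$, with $t_{e,u}=r_u$ on it.

A *block of level $j$* is this sphere with the interiors of its capsules removed, except that capsules of levels $1$ and $k$ are left in place. Its *cells* are:

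- the sets $[u,i]=\{i-1\le r_u\le i\}$ in the block, for $1\le i<j$;
- the *centre*, which is the part of the block outside the interiors of all the $D_u$.

We denote the centre by $[u,j]$ for every $u$. Cells are compact and connected, and each band lies in a cell. We record two further properties.

**(C1)** For $i<j$, the cell $[u,i]$ meets $\Sigma_e$ only if $u\in e$, and then meets it in $\{i-1\le t_{e,u}\le i\}$. The centre meets $\Sigma_e$ in $\{j-1\le t_{e,u}\le j\}$ if $e$ is a side, and in $\{j-1\le t_{e,u}\le j+2\}$ if $e$ is a diagonal. In particular, $L(e,u,i)\subset[u,i]$ whenever $u\in e$ and $1\le i\le j$.

**(C2)** A connected union of cells of one block is simply connected if $n\geq4$. If $n=3$, its fundamental group is normally generated by the latitudes it contains.

Property (C1) is immediate from the construction. For (C2), put the capsules back. The union becomes a connected union of regions cut from $S^n$ by the disjoint spheres $\{r_u=i\}$, and is therefore simply connected. Removing thin tubes around arcs preserves simple connectivity if $n\ge4$. If $n=3$, the resulting group is normally generated by the meridians of the tubes.

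### 5.2 The manifold

Take $(2m-2)^{k-j}$ blocks of each level $j=2,\dots,k$. For $2\le j<k$, the blocks of level $j$ have as many diagonals as the blocks of level $j+1$ have sides. Pair these edges bijectively, and match the endpoints of each pair.

The blocks and pairings form a connected graph $\Lambda_0$ with $q\le(2m)^k$ edges. It has a connected cover $\Lambda$ of girth at least $2k^2$ and degree at most $q^{O(k^2)}$, which we obtain as follows.

Orient the edges of $\Lambda_0$ and label them by the matrices $\alpha^i\beta\alpha^{-i}$, $1\le i\le q$, where
$$\alpha=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
These labels freely generate a free group and have entries $O(q^2)$. A nonempty reduced word of length less than $2k^2$ is thus a nonidentity matrix with entries at most $q^{O(k^2)}$ in absolute value. All such words remain nontrivial modulo a suitable integer $p\le q^{O(k^2)}$. Take a component of the associated $SL_2(\mathbb Z/p)$-cover.

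Now take one block for each vertex of $\Lambda$ and glue the paired spheres $\Sigma_e$. Use the identification of model capsules that respects the endpoint labels, composed if necessary with a reflection of $D^{n-1}$ so that the result is oriented. We obtain
$$M\cong\#_b(S^1\times S^{n-1}),\qquad b=b_1(\Lambda)\le q^{O(k^2)}.$$
Thus $\log b=O(k^32^k)$, which gives the last assertion of (3).

The universal cover $\widetilde M$ is assembled in the same way along the tree $\widetilde\Lambda$. From now on we work in $\widetilde M$ and regard paired edges as a single edge. An edge of level at least $2$ is a diagonal of exactly one block, which we call the block *below* it. An edge of level at most $k-1$ is a side of exactly one block.

### 5.3 Walls

Each latitude on an edge of level $k$ generates a collection of latitudes and cells by the following rule.

> Suppose the collection contains a latitude on an edge $e$ of level $j\ge2$. Write it uniquely as $L(e,u,i)$ with $i\le j$. Add the cell $[u,i]$ of the block below $e$, and add the latitudes $L(e',u,i)$ for all sides $e'\ni u$ of that block.

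The union of these cells is a *wall*. We say that the latitudes and cells in the collection *belong* to the wall.

By (C1), a wall is compact and connected. It uses one cell from each block in a subtree of $\widetilde\Lambda$ of diameter at most $2k-4$. The walls form a locally finite invariant family with finitely many orbits.

Every latitude and every cell belongs to some wall. Indeed, a latitude on a side $e'$ of a block of level $j$ can be written as $L(e',u,i)$ with $i\le j-1$. It is produced by $L(e,u,i)$, where $e$ is the diagonal at $u$. Likewise, each cell $[u,i]$ is produced by $L(e,u,i)$. Continue upward to level $k$.

**Lemma 7.** *Let a latitude $L\subset\Sigma_e$ belong to a wall $W$.*

(a) *Every path in $\widetilde M$ joining the two components of $\Sigma_e\setminus L$ meets $W$.*

(b) *If $n=3$, then $L$ is null-homotopic in $W$.*

*Proof.* (a) Suppose $W$ uses the cell $[u,i]$ of a block. The rest of the block is the disjoint union of two relatively open sets: the *inner* part $\{r_u<i-1\}$ and the remaining *outer* part.

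By (C1), on a sphere $\Sigma_{e'}$ with $u\in e'$, the inner points have $t_{e',u}<i$ and the outer points have $t_{e',u}>i$. On the other spheres of the block, all points outside the cell are outer.

Give the two parts opposite signs. Since the blocks used by $W$ form a tree, these signs can be chosen to agree on shared spheres. Give each unused block the outer sign of the nearest used block. This defines a locally constant function on $\widetilde M\setminus W$ with opposite values on the two sides of $L$.

(b) Induct on the level $j$ of $e$. If $j=1$, then $L$ bounds a slice of the unremoved capsule, and this slice lies in $W$.

Otherwise write $L=L(e,u,i)$ with $i\le j$. If $i<j$, the punctured sphere $\{r_u=i\}\subset[u,i]$ expresses $L$ as a product of conjugates of the circles $L(e',u,i)$ on the sides $e'\ni u$. These are null-homotopic in $W$ by induction. If $i=j$, use instead the punctured sphere $\{r_u=j-1\}$ together with the bands between latitudes $j-1$ and $j$ on the edges at $u$. All of these lie in the centre. ∎

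Let $u$ be an endpoint of an edge $e$. If $e$ is a side of a block, replace it by the diagonal at $u$ in that block. Repeat until an edge $E$ of level $k$ is reached. Let $O_u$ be the wall generated by $L(E,u,1)$. It contains $L(e,u,1)$, and all edges at a given vertex of a block give the same wall $O_u$.

A *gallery* is a finite sequence of walls in which consecutive terms intersect.

**Lemma 8.** *If $E=uv$ has level $k$, then every gallery from $O_u$ to $O_v$ has at least $(2k-1)/9$ terms.*

*Proof.* We define a function $h$ on $\Sigma=\bigcup_e\Sigma_e$ whose oscillation on every wall is at most $9$.

Mark the block below $E$, and call $E$ its *entrance*. Recursively, mark the block below each side of a marked block, when there is one, and call that side its entrance. In the tree $\widetilde\Lambda$, every unmarked block lies beyond a non-entrance diagonal of a marked block.

Put $h=t_{E,u}$ on $\Sigma_E$. Let $P$ be a marked block of level $j$ with entrance $e=xy$. Suppose inductively that $h=H_z\circ t_{e,z}$ on $\Sigma_e$ for $z\in\{x,y\}$, where $H_z$ is 1-Lipschitz. Put
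$$c_P=H_x(j+\tfrac12)=H_y(j+\tfrac12).$$
On the sphere of a side $e'$ containing $z\in\{x,y\}$, set
$$h=H_z\big(\min\{t_{e',z},\,j+\tfrac12\}\big).$$
Set $h=c_P$ on the remaining spheres of $P$, and on all spheres beyond its non-entrance diagonals. This defines $h$ on all of $\Sigma$.

On an unmarked block, $h$ is constant. In a marked block $P$, property (C1) shows that $h$ oscillates by at most $1$ on each cell $[z,i]$ with $z\in\{x,y\}$ and $i<j$. It also shows that
$$|h-c_P|\le\tfrac32\quad\text{on every other cell of }P.\tag{4}$$
So $h$ oscillates by at most $3$ on every cell.

Suppose a latitude $L(e,z,i)$, with $i\le j$, lies on the entrance of a marked block. By construction, $h$ takes the same value $H_z(i)$ on all latitudes produced from it by the rule for walls.

Now let $W$ be a wall. If $W$ starts on $E$, or uses no marked block, then $h$ is constant on the latitudes belonging to $W$.

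Otherwise $W$ first enters a marked block $P$ through a non-entrance diagonal. Its other blocks lie either beyond that diagonal, where $h=c_P$, or below $P$. Its cell in $P$ is one to which (4) applies, and the values of $h$ on its latitudes are preserved below $P$. Thus $|h-c_P|\le\frac32$ on all latitudes belonging to $W$.

Each cell belonging to $W$ contains one of these latitudes. In every case, then, $h$ oscillates by at most $3+2\cdot3=9$ on $W\cap\Sigma$.

Two intersecting cells have a common point in $\Sigma$, so the same holds for two intersecting walls. Finally, $h=1$ on $L(E,u,1)$ and $h=2k$ on $L(E,v,1)$. ∎

### 5.4 The metric

**Lemma 9.** *There is a smooth Riemannian metric on $M$ such that, in $\widetilde M$:*

(a) *every wall has diameter at most $15$;*

(b) *if $x\in W$ and $y\in W'$, then some gallery from $W$ to $W'$ has at most $d(x,y)+3$ terms.*

*Proof.* All choices are made equivariantly. Enlarge the walls to connected open sets $U_W$ such that $U_W$ meets $U_{W'}$ only if $W$ meets $W'$. Choose a metric $g_0$ on $M$, scaled so that every $g_0$-ball of radius $2$ in $\widetilde M$ lies in some $U_W$.

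In $U_W$ choose a smooth closed curve $c_W$ passing within $g_0$-distance less than $1$ of every point of $W$. Since $n\ge3$, general position in $M$ makes all these curves embedded and pairwise disjoint.

Choose $0<\eta<1$ so that their closed tubular $\eta$-neighbourhoods are disjoint and lie in the respective sets $U_W$. For small $\eta$, a path through a tube with ends on its boundary can be replaced by a path in the boundary at most twice as long. Indeed, the factor is at most $\pi/2$ in the product $S^1\times D^{n-1}(\eta)$, and the tube is $(1+O(\eta))$-bilipschitz to such a product.

Choose a smooth function $\psi$ with values in $[0,1]$ that is $0$ outside the tubes, is $1$ on the tubes of radius $\eta/2$, and is radially monotone. Choose a smooth function $0<\lambda\le1$ that is $1$ outside the smaller tubes and makes each $c_W$ have $\lambda^2g_0$-length at most $1$. Set
$$g=\lambda^2g_0+d\psi^2.$$

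(a) A radial segment in a tube has $g$-length at most $2$. Starting from $x\in W$, move radially out of the tube containing $x$, if there is one. The resulting point has $g_0$-distance less than $1$ from the tube around $c_W$. Going around the other tubes, we reach its boundary along a path of $g$-length at most $2$. Then move radially to $c_W$. Thus $d(x,c_W)\le6$, and $\operatorname{diam}W\le13$.

(b) A path of $g$-length less than $1$ misses either $\{\psi=1\}$ or $\{\psi=0\}$. In the first case its $g_0$-length is less than $1$. In the second it stays in one tube. Either way it lies in some $U_{W''}$.

Cut a shortest path from $x$ to $y$ into $\lfloor d(x,y)\rfloor+1$ pieces of length less than $1$. The corresponding walls, preceded by $W$ and followed by $W'$, form the required gallery. ∎

Lemmas 8 and 9 give
$$d(O_u,O_v)\ge\frac{2k-1}{9}-3\qquad\text{for every edge $uv$ of level }k.\tag{5}$$
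The blocks used by a gallery of $s$ terms are at mutual distance at most $2ks$ in $\widetilde\Lambda$. Since $\Lambda$ has girth at least $2k^2$, Lemma 9(b) also gives
$$d(x,\theta x)\ge k-3\qquad(x\in\widetilde M,\ 1\ne \theta\in\pi_1M).\tag{6}$$

### 5.5 The fill radius of the universal cover

**Lemma 10.** $\operatorname{fillrad}(\widetilde M)\le60$.

*Proof.* After an arbitrarily small perturbation, a given smooth loop $\gamma$ is transverse to the gluing spheres. A *chord* is a path in a gluing sphere $\Sigma_e$ between points $x,y\in\gamma\cap\Sigma_e$, along which the latitude coordinate stays between its values at $x$ and $y$. Any two such points are joined by a chord, since $n\geq 3$.

Every chord lies within distance $30$ of $\gamma$. If no latitude strictly separates $x$ from $y$, the chord lies in one band, and hence in one wall containing $x$. Otherwise, each point of the chord lies in a band bounded by a latitude $L$ that separates $x$ from $y$. That band has diameter at most $15$. A wall to which $L$ belongs also has diameter at most $15$, and it meets $\gamma$ by Lemma 7(a).

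The blocks visited by $\gamma$ form a finite tree. Replace an excursion into a leaf block by a chord, regarded as lying in the adjacent block. This splits off a loop contained in the leaf block. By repeating the operation, we write $\gamma$ as a product of conjugates of loops, each contained in a single block. These loops and the conjugating paths consist of chords and arcs of $\gamma$.

For each such loop, take the union of the cells of its block that it meets. This union is connected and lies within distance $45$ of $\gamma$. By (C2), Lemma 7(b) and Lemma 9(a), the loop is null-homotopic within distance $60$ of $\gamma$. Hence so is $\gamma$. ∎

### 5.6 The width of the finite covers

**Lemma 11.** *Every connected finite cover $M'$ of $M$ satisfies $\operatorname{UW}_1(M')\ge k/10$.*

*Proof.* Suppose not. Take a map from $M'$ to a graph with fibres of diameter less than $k/10$, and subdivide the graph finely. The components of preimages of open stars give a cover of $M'$ by connected open sets of diameter less than $k/10$, with multiplicity at most two. Pass to a finite subcover.

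Let $\mathcal U$ consist of the components of the preimages of these sets in $\widetilde M$. By (6), every member of $\mathcal U$ has diameter at most $k/5$. The nerve of $\mathcal U$ is a connected graph. It is a tree, since $\pi_1\widetilde M=1$ surjects onto the fundamental group of the nerve of any cover by connected open sets.

For an endpoint $u$ of an edge, let $\tau_u$ be the subgraph of the nerve spanned by the members of $\mathcal U$ that meet the closed $15$-neighbourhood of $O_u$. This neighbourhood is connected, so $\tau_u$ is a subtree. Call an edge $uv$ *bad* if $\tau_u\cap\tau_v=\varnothing$. This notion is invariant under $\pi_1M'$. We make three observations.

1. *No edge $e=uv$ of level $1$ is bad.* The latitudes $L(e,u,1)\subset O_u$ and $L(e,v,1)\subset O_v$ bound a band, which has diameter at most $15$.

2. *Every edge $uv$ of level $k$ is bad.* Otherwise $d(O_u,O_v)\le30+k/5$, which contradicts (5) because $k\ge1500$.

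3. *If two diagonals $uv$ and $xy$ of a block are bad, then one of the sides $ux,uy,vx,vy$ is bad.* Otherwise $\tau_x$ and $\tau_y$ would both contain the segment joining the disjoint subtrees $\tau_u$ and $\tau_v$.

By the third observation, a block with $r$ bad diagonals has at least $\binom r2$ bad sides. The proportion of its sides that are bad is therefore at least
$$\frac{r(r-1)}{4m(m-1)}\ \ge\ \frac14\cdot\frac rm\Big(\frac rm-\frac1m\Big).$$

The manifold $M'$ has finitely many blocks. Let $\varepsilon_j$ be the proportion of bad edges among its edges of level $j$. For $2\le j\le k$, each edge of level $j$ is a diagonal of exactly one block of level $j$, and each edge of level $j-1$ is a side of exactly one such block. Averaging over these blocks and using convexity gives
$$\varepsilon_{j-1}\ge\tfrac14\varepsilon_j\big(\varepsilon_j-\tfrac1m\big).$$
In particular, $\varepsilon_{j-1}\ge\varepsilon_j^2/8$ whenever $\varepsilon_j\ge2/m$. Since $\varepsilon_k=1$ and $m=8^{2^k}$, downward induction gives
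$$\varepsilon_j\ge8^{\,1-2^{k-j}}\qquad(1\le j\le k).$$
Thus $\varepsilon_1>0$, contradicting the first observation. ∎

This completes the proof of (3). Lemmas 1 and 10 give $\operatorname{UW}_1(\widetilde M)\le360$. Divide all distances by $360$ and call the resulting manifold $M_k$. Its universal cover has fill radius and 1-width at most $1$, while every finite cover has 1-width at least $k/3600$.

Since $\log\log b_k=O(k)$, this is the lower bound claimed in Theorem B. Finally, Theorem A shows that $b_k\to\infty$. ∎
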